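\documentclass[fleqn]{article}
\usepackage{amsmath}
\title{5-Dimensional Rigid Congruences and Generation
of Solutions of Einstein Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\small The Kaluza-Klein generation procedure is extended from Killing vectors
to spacelike Born-rigid vectors, in particular to linear factors of Killing
tensors. The 4-dimensional metric and the scalar field remain independent of
the fifth coordinate. The extension is proved to be strict in vacuum: a
congruence of circles which is not tangent to any Killing vector generates a
static solution whose metric and scalar field cannot come from a Killing
reduction. Thus the spacelike analogue of the Herglotz-Noether theorem fails in
vacuum. All vacuum metrics with a nonzero electromagnetic field in which only the
scalar field depends on the fifth coordinate are also found locally. They form
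one explicit family of waves.
\end{abstract}

\section{Introduction}

Many exact solutions of General Relativity with matter have been obtained by
projecting 5-dimensional vacuum metrics of the Kaluza-Klein theory (KKT).
Kokarev \cite{kok} has formulated this as a generation procedure. By his
theorem, all fifteen metric components are independent of a new fifth
coordinate if and only if its coordinate vector is a Killing vector, so that
each spacelike Killing vector yields a 4-dimensional solution.

Other versions of the method also start from a symmetry. Killing reductions of
flat space have been studied in \cite{dggh} and classified in \cite{fs}.
Reductions with a scaling symmetry have been used in \cite{llp}. Some results
suggest that a symmetry is forced once the congruence rotates. By the
Herglotz-Noether theorem, a rotating timelike Born-rigid flow in Minkowski space
is isometric; its extension to Einstein spaces has been studied in
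\cite{pw,boyer,we}. Pantilie and Wood \cite{pan} have proved that a harmonic
morphism with one-dimensional fibres on a Riemannian Einstein manifold of
dimension at least five is either of Killing type or of warped product type.

The idea of the present paper is that the 4-dimensional metric is well defined
as soon as the distances between neighbouring $x^5$-lines stay constant. This is
Born rigidity, and the corresponding vectors are known as generalized Killing
vectors \cite{aht}. Without field equations they are plentiful. The question is
whether the vacuum equations allow rotating ones which are not multiples of
Killing vectors. (The vacuum examples examined in \cite{aht} turned out to be
such multiples.) We show that they do, and that new 4-dimensional solutions
result. Only spacelike congruences are considered, and no classification of all
rigid vectors is claimed.

Section 2 gives the equations of the KKT for a rigid congruence.

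In Section 3 the generation procedure is extended (Theorem 1). We then prove
that a non-null electromagnetic field forces a Killing vector unless its
direction varies along $x^5$ (Theorem 2), and that fourteen of the cylindricity
conditions imply the fifteenth, apart from one family of waves (Theorem 3).

In Section 4 the procedure is applied to a triaxial self-dual metric. It gives a
solution which is out of reach of the Killing procedure (Theorem 4).

\section{Kaluza-Klein theory and monad formalism for rigid congruences}

We adopt the following conventions.
\begin{enumerate}
\item All fields are real and smooth. The signature is $(-++++)$, $y=x^5$, and a
dot denotes $\partial_y$. A quantity independent of $y$ is called
{\it cylindrical}.
\item The metric is split with respect to the spacelike vector
$\vec s=\partial_y$:
\begin{equation}\label{split}
G=h+\lambda\otimes\lambda,\qquad \lambda=\varphi\eta,\qquad
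\eta=dy+A_\mu dx^\mu .
\end{equation}
Dimensional constants are absorbed in $A$. The observable metric of \cite{kok}
is $g=\varphi^{-2}h$. Greek indices are moved with $h$.
\item In the rest of this section $h$ is cylindrical, while $A$ and $\varphi$
may depend on $y$. The symbols $\nabla$, $R_{\mu\nu}$, $R$ refer to $h$.
\end{enumerate}

Put $D_\mu=\nabla_\mu-A_\mu\partial_y$ and
\[
F_{\mu\nu}=D_\mu A_\nu-D_\nu A_\mu,\qquad W=\varphi F,\qquad
a_\mu=D_\mu\ln\varphi-\dot A_\mu .
\]
Then $[D_\mu,D_\nu]=-F_{\mu\nu}\partial_y$ on functions, and
\[
d\eta=F-\dot A\wedge\eta,\qquad d\lambda=W+a\wedge\lambda .
\]
Hence $W$ and $a$ depend only on the oriented congruence. From $d^2\lambda=0$ we
get
\begin{equation}\label{bi}
D\wedge W=a\wedge W,\qquad D\wedge a=-\varphi^{-1}\dot W .
\end{equation}
The projection along $\vec s$ is a semi-Riemannian submersion, with
$\lambda_{B;A}=\frac12W_{AB}-\lambda_Aa_B$. O'Neill's formulae for the Ricci
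tensor \cite[9.36]{besse} give the vacuum equations in the form
\begin{equation}\label{E}
R_{\mu\nu}=D_{(\mu}a_{\nu)}+a_\mu a_\nu+\tfrac12W_{\mu\alpha}W_\nu{}^\alpha,
\end{equation}
\begin{equation}\label{M}
D^\mu W_{\mu\nu}+2a^\mu W_{\mu\nu}=0,
\end{equation}
\begin{equation}\label{S}
D^\mu a_\mu+a^\mu a_\mu=\tfrac14W^2,\qquad W^2=W_{\mu\nu}W^{\mu\nu}.
\end{equation}
The trace of (\ref{E}) together with (\ref{S}) gives
\begin{equation}\label{R}
R=\tfrac34W^2 ,
\end{equation}
so $W^2$ is always cylindrical.

\section{Rigid vectors and generation theorems}

We call a spacelike vector field $\vec s$ {\it rigid} if
\begin{equation}\label{rigid}
s_{(A;B)}=\omega_{(A}s_{B)}
\end{equation}
for some 1-form $\omega$. Killing vectors correspond to $\omega=0$. The first
theorem is the usual description of Born rigidity, adapted to the KKT.

\medskip
{\bf Theorem 1} {\it In coordinates with $\partial_y=\vec s$, the metric $h$ is
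cylindrical if and only if $\vec s$ is rigid. The fields $g$ and $\varphi$ are
both cylindrical if and only if, in addition, $\omega_As^A=0$.}

{\bf Proof.} By (\ref{split}), the restriction of
${\cal L}_sG=2s_{(A;B)}$ to the orthogonal complement of $\vec s$ is $\dot h$.
A symmetric tensor vanishes on this complement exactly when it has the form
$\omega_{(A}s_{B)}$. Contracting (\ref{rigid}) with $s^As^B$ gives
$\dot\varphi/\varphi=\omega_As^A$. $\bullet$

\medskip
The following propositions turn this into a generation procedure.
\begin{enumerate}
\item {\it The condition $\omega_As^A=0$ is only a normalization.} Under
$\vec s\to e^\psi\vec s$ equation (\ref{rigid}) is preserved with
$\omega\to\omega+d\psi$. It suffices to make the length of $\vec s$ constant
along each line.

\item\label{crit} {\it A rigid vector is locally proportional to a Killing
vector if and only if $\dot a=0$ and $\dot W=0$} (compare
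\cite[Prop.~2.3]{aht}). The Lie derivative of $G$ along $e^\psi\vec\lambda$ is
$2e^\psi\lambda_{(A}(\psi_{,B)}-a_{B)})$, so the condition is $da=0$. By
(\ref{bi}), $da=-\varphi^{-1}\dot W+\eta\wedge\dot a$.

\item\label{fact} {\it A spacelike linear factor of a Killing tensor of any rank
is rigid.} This is Darboux's argument on factors of polynomial integrals. Let
${\cal H}=\frac12G^{AB}p_Ap_B$, and let $(s\cdot p)^mL$, $m\geq1$, be an integral
with $L$ a polynomial in $p$ not divisible by $s\cdot p$. Then
$mL\{s\cdot p,{\cal H}\}=-(s\cdot p)\{L,{\cal H}\}$. Hence $s\cdot p$ divides
$\{s\cdot p,{\cal H}\}=s_{(A;B)}p^Ap^B$, which is (\ref{rigid}).

\item\label{aver} {\it Let $G$ be a vacuum metric with cylindrical $h$ and
$\varphi$, let $y$ be periodic, and let $\langle\ \rangle$ denote the mean over
a period. Then the following 4-dimensional equations hold exactly:}
\begin{equation}\label{av}
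R_{\mu\nu}=\varphi^{-1}\nabla_\mu\nabla_\nu\varphi
+\tfrac12\varphi^2\langle F_{\mu\alpha}F_\nu{}^\alpha\rangle ,
\end{equation}
\[
\nabla^2\varphi=\tfrac14\varphi^3\langle F^2\rangle,\qquad
\nabla^\mu(\varphi^3\langle F_{\mu\nu}\rangle)
=\varphi^3\langle\dot A^\mu F_{\mu\nu}\rangle .
\]
Indeed, with $\phi=\ln\varphi$,
\[
D_{(\mu}a_{\nu)}+a_\mu a_\nu=\frac{\nabla_\mu\nabla_\nu\varphi}{\varphi}
-\partial_y\bigl(\nabla_{(\mu}A_{\nu)}+2\phi_{,(\mu}A_{\nu)}
-A_{(\mu}\dot A_{\nu)}\bigr),
\]
and (\ref{M}) reads
$\nabla^\mu(\varphi^3F_{\mu\nu})
=\varphi^3(A^\mu\dot F_{\mu\nu}+2\dot A^\mu F_{\mu\nu})$.
It remains to average (\ref{E})--(\ref{S}).
\end{enumerate}

For $\dot A=0$ these are the usual Einstein-Maxwell-scalar equations of the KKT.
In general the nonzero harmonics of $A$ enter them as charged vector fields, as
in the description of the KKT as a gauge theory of circle diffeomorphisms
\cite{dd,cz}.

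Let us find when the vacuum equations bring us back to a Killing vector. The
field $W$ is called {\it non-null} if at each point $W^2\neq0$ or
$W\wedge W\neq0$. Statements of the following kind for timelike flows in four
dimensions go back to \cite{pw,boyer}.

\medskip
{\bf Theorem 2} {\it A rigid vector of a vacuum metric with non-null $W$ is
locally proportional to a Killing vector if and only if $\dot W$ is proportional
to $W$.}

{\bf Proof.} Necessity follows from proposition \ref{crit}. Conversely, let
$W=e^\psi W_0$ with $W_0$ cylindrical. By (\ref{bi}) and (\ref{M}), the forms
\[
(a-D\psi)\wedge W_0,\qquad (2a+D\psi)^\mu W_{0\mu\nu}
\]
are cylindrical. If $W^2\neq0$, then $\dot\psi=0$ by (\ref{R}). Hence
$\dot a\wedge W=0$ and $\dot a^\mu W_{\mu\nu}=0$, and contraction of the first
equation with $W$ gives $\dot a=0$. If $W\wedge W\neq0$, then both $a-D\psi$ and
$2a+D\psi$ are cylindrical, so $\dot a=0$. Since $W_0$ is invertible, (\ref{E})
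then gives $\dot\psi=0$. In both cases proposition \ref{crit} applies. $\bullet$

\medskip
For null fields there are exceptions. When the potential is cylindrical, they
can all be found.

\medskip
{\bf Theorem 3} {\it Let $G$ be a vacuum metric with cylindrical $h$ and $A$ and
with nowhere vanishing $F$. Near each point of a dense open subset of the region
$\dot\varphi\neq0$, the metric can be written as
\begin{equation}\label{wave}
G=2du\,\bigl(dv+I(u)\ln r\,dz\bigr)+H\,du^2+dr^2+dz^2
+\Bigl(r\,d\vartheta+\frac{\sqrt f}{r}\,du\Bigr)^2,
\end{equation}
\[
f=c_0+c_1\cos2\vartheta>0,\qquad
H=\tfrac12I^2\ln^2r-\frac{c_0}{r^2}+H_0(u,r,z).
\]
Here the $x^5$-lines are the $\vartheta$-lines, $c_0$ and $c_1\neq0$ are
constants, $I$ is arbitrary, and $H_{0,rr}+r^{-1}H_{0,r}+H_{0,zz}=0$.

Conversely, every metric (\ref{wave}) is a vacuum metric whose $h$ and $A$ are
cylindrical for $dy=d\vartheta/\sqrt f$, and its $\vartheta$-lines are not
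orbits of a Killing vector.}

{\bf Proof.} We work in small coordinate boxes where $\dot\varphi\neq0$. After
passing to a dense open set, each quantity examined below either vanishes
identically in the box or vanishes nowhere in it. We write $a_X=a\cdot X$ and
$D_X=X^\mu D_\mu$.

{\it Step 1: the field is null.}
Now $\partial_y$ commutes with $D$, the field $F=dA$ is cylindrical, and
$a=D\ln\varphi$. Put
\[
\chi=\dot\varphi/\varphi\neq0,\qquad b=\dot a=D\chi .
\]
Equation (\ref{R}) gives $F^2=0$. Equation (\ref{M}) reads
$\nabla^\mu F_{\mu\nu}+3a^\mu F_{\mu\nu}=0$, so $b^\mu F_{\mu\nu}=0$. If $b=0$,
the $y$-derivative of (\ref{E}) gives $F_{\mu\alpha}F_\nu{}^\alpha=0$, which is
impossible for a nonzero real field in Lorentzian signature. Thus $b\neq0$, and
$F$ is degenerate with $F^2=0$. There is therefore a cylindrical frame
$k,l,e,n$, whose only nonzero products are $k\cdot l=e\cdot e=n\cdot n=1$, such
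that
\[
F=k\wedge e,\qquad F_{\mu\alpha}F_\nu{}^\alpha=k_\mu k_\nu,\qquad
b=\beta n+\zeta k .
\]
In particular, $a_k$ and $a_e$ are cylindrical. The $y$-derivative of (\ref{E})
and the commutator of the $D_\mu$ give
\begin{equation}\label{Db}
D_\mu b_\nu=-a_\mu b_\nu-b_\mu a_\nu-\varphi^2\chi\,k_\mu k_\nu
-\tfrac12\dot\chi F_{\mu\nu}.
\end{equation}
Contracting with $k^\nu$ and using $b\cdot k=0$, we get
\begin{equation}\label{Dk}
\beta\,n^\nu\nabla_\mu k_\nu=a_k\,b_\mu .
\end{equation}

{\it Step 2: $\beta=0$.}
Suppose that $\beta\neq0$ and put $\tau=\zeta/\beta$.

(i) Let $\dot\tau=0$. A cylindrical null rotation of the frame makes
$b=\beta n$. The $(l,l)$ component of (\ref{Db}) gives $\beta=p\varphi^2\chi$
with a cylindrical $p\neq0$. The $(n,n)$ component, $D_n\beta=-2a_n\beta$, then
becomes
\[
D_n\ln|p|+4a_n+p\varphi^2=0 .
\]
Its $y$-derivative is $6\beta=0$, a contradiction.

(ii) Let $\dot\tau\neq0$. Dividing (\ref{Dk}) by $\beta$ and differentiating in
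$y$ gives $a_k=0$. Contraction of (\ref{Db}) with $b^\nu$ now gives
\[
d\ln|\varphi\beta|+(a_n/\beta)\,d\chi=\Psi\eta
\]
for some function $\Psi$. Apply $d$ and multiply by $d\chi\wedge\eta$. The result
is $\Psi\,F\wedge b\wedge\eta=0$, so $\Psi=0$. Hence $\varphi\beta$ and
$a_n/\beta$ are functions of $\chi$ alone, and so is their product
$C=\varphi a_n$. Differentiation in $y$ gives
\[
\chi C+\varphi\beta=C'(\chi)\dot\chi .
\]
If $C'\neq0$, then $\dot\chi$ is a function of $\chi$ and $\dot b=D\dot\chi$ is
proportional to $b$, contrary to $\dot\tau\neq0$. Thus $C=-\varphi\beta/\chi$ is
a nonzero constant, and
\[
D_k\varphi=0,\qquad D_n\varphi=C,\qquad D_e\varphi=a_e\varphi .
\]
Put $P=D_l\varphi$. Let ${\cal U}$ be the set of linear combinations of
$1,\varphi,P$ with cylindrical coefficients, and let $\equiv$ denote equality
modulo ${\cal U}$. Equation (\ref{E}) can be written as
\[
D_\mu D_\nu\varphi=\varphi R_{\mu\nu}-\tfrac12\varphi^3k_\mu k_\nu
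-\tfrac12\dot\varphi F_{\mu\nu}.
\]
Its $(l,e)$ component shows that $\dot\varphi\in{\cal U}$. Its $(X,l)$ component
then gives, for any cylindrical $X$,
\begin{equation}\label{DP}
D_XP\equiv-\tfrac12(k\cdot X)\varphi^3 .
\end{equation}
In particular $D_n$ preserves ${\cal U}$, so $D_nD_lP\equiv-\frac32C\varphi^2$.
Both $D_lD_nP$ and $D_{[n,l]}P$ are congruent to cylindrical multiples of
$\varphi^3$. As $F(n,l)=0$, we have $[D_n,D_l]=D_{[n,l]}$, and therefore
$\varphi^2+\gamma\varphi^3\in{\cal U}$ for a cylindrical $\gamma$.

The powers of $\varphi$ are linearly independent over cylindrical functions. It
follows that $P=\sum_{j=0}^3P_j\varphi^j$ with cylindrical $P_j$. Substitute this
in (\ref{DP}) with $X=l$. The coefficient of $\varphi^5$ gives $P_3=0$, and then
the coefficient of $\varphi^3$ gives $2P_2^2=-\frac12$. This is again a
contradiction.

{\it Step 3: separation of variables.}
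Now $b=\zeta k$ with $\zeta\neq0$, and (\ref{Dk}) gives $a_k=0$. The $(l,e)$
component of (\ref{Db}) shows that $\dot\chi/\zeta$ is cylindrical. If
$\dot\chi=0$, then $\zeta$ is cylindrical, $a_l$ is linear in $y$ and
$\varphi^2$ is exponential in $y$, which contradicts the $(l,l)$ component. Hence
$\dot\chi\neq0$ and
\[
d\chi=\dot\chi\,(dy+A'),\qquad A'=A+(\zeta/\dot\chi)k .
\]
The form $A'$ is cylindrical, and it is closed by the Frobenius condition. Remove
it by adding a function of $x^\mu$ to $y$. Then $A$ is a nonzero multiple of $k$,
$\chi=\chi(y)$, and $\varphi=\Phi(x)Y(y)$ with $\Phi,Y>0$.

Define $m>0$ by $\frac12\Phi^2F_{\mu\alpha}F_\nu{}^\alpha=mA_\mu A_\nu$, and put
$\xi=\Phi^2A$. Equation (\ref{E}) becomes
\[
R_{\mu\nu}-\Phi^{-1}\nabla_\mu\nabla_\nu\Phi
=-\chi\,\Phi^{-2}\nabla_{(\mu}\xi_{\nu)}+(\ddot Y/Y+mY^2)A_\mu A_\nu .
\]
The left-hand side is cylindrical and $\chi$ is not, so
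\begin{equation}\label{duff}
\nabla_{(\mu}\xi_{\nu)}=\delta\,\Phi^2A_\mu A_\nu,\qquad
\ddot Y/Y-\delta\chi+mY^2=c
\end{equation}
with cylindrical $\delta$ and $c$. The functions $1,\chi,Y^2$ are linearly
independent. Otherwise $\chi=\alpha_1Y^2+\alpha_0$ with $\alpha_1\neq0$, and
$\ddot Y/Y$ contains a term $3\alpha_1^2Y^4$ which nothing in (\ref{duff})
cancels. Comparing (\ref{duff}) at two points $x$, we conclude that
$\delta,m,c$ are constants. Write $m=2\kappa^2$, $\kappa>0$.

{\it Step 4: the wave surfaces are flat.}
The form $\xi$ is null and $\xi\wedge d\xi=0$. Choose coordinates $u,v,x^1,x^2$
with $\xi=N\,du$, $N>0$, and $\xi^\mu\partial_\mu=\partial_v$. Then $a_k=0$ means
$\Phi_{,v}=0$, and the first equation (\ref{duff}) gives
\[
h=2N\,du\,dv+q+2\,du\,\mathbf{h}+(H+2\delta N^2\Phi^{-2}v)\,du^2 ,
\]
where $q=q_{ij}dx^idx^j$, $\mathbf{h}=h_idx^i$, and $N,q,\mathbf{h},H$ do not
depend on $v$. Put
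\[
r=\frac{\Phi}{\kappa\sqrt N},\qquad d\vartheta=\kappa Y\,dy .
\]
Then $A=du/(\kappa r)^2$, and the definition of $m$ gives $|dr|_q^2=1/N$.

The Ricci tensor of $G$ is polynomial in $v$, so it vanishes for all $v$.
Substitute $u\to u_0+\varepsilon u$, $v\to v/\varepsilon$ and let
$\varepsilon\to0$. The metrics converge smoothly to the vacuum metric
\[
G_0=2N\,du\,dv+q+Nr^2d\vartheta^2 ,
\]
with coefficients taken at $u_0$. Its $(u,v)$ and $(\vartheta,\vartheta)$
equations say that $\ln N$ and $\ln r$ are $G_0$-harmonic. Hence the form
$N^{3/2}*_qdr$ is closed; call it $dz$. Then $q=N\,dr^2+N^{-2}dz^2$ and
\[
G_0=N\,(2\,du\,dv+dr^2+r^2d\vartheta^2)+N^{-2}dz^2 .
\]
The bracket is a flat metric, and the slices $z={\rm const}$ are umbilical with
lapse $1/N$. Up to pure trace terms, the Ricci tensor of $G_0$ along a slice is
the Ricci tensor of the slice minus $N\,{\rm Hess}(1/N)$. With $N=e^{2w}$ and
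flat derivatives, this is
\[
(-2\,\partial\partial w+2\,\partial w\,\partial w)
-(-2\,\partial\partial w+8\,\partial w\,\partial w)=-6\,\partial w\,\partial w .
\]
It has rank at most one, so it is a pure trace only if $N_{,r}=0$. Then $G_0$ is a
warped product with a flat fibre, and its $(z,z)$ Einstein equation gives
$N_{,z}=0$. Since $u_0$ is arbitrary, $N=N(u)$. Redefine $u$ so that $N=1$, and
take the corresponding $r,z$ as $x^1,x^2$.

{\it Step 5: the remaining equations.}
With $f=Y^2/\kappa^2$ we now have
\[
G=2du\,(dv+\mathbf{a})+G_{uu}du^2+dr^2+dz^2+r^2d\vartheta^2,
\]
\[
\mathbf{a}=\mathbf{h}+\sqrt f\,d\vartheta,\qquad
G_{uu}=H+\frac{f}{r^2}+\frac{2\delta v}{\kappa^2r^2}.
\]
The vacuum equations for such metrics are known (see e.g.\ \cite{gp}). In the
vector notation of the flat space $(r,\vartheta,z)$, the $(u,i)$ equations are
\[
{\rm curl}\,{\rm curl}\,\mathbf{a}=-{\rm grad}\,\partial_vG_{uu},
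\]
and when $\partial_vG_{uu}=0$ the only other equation is
\[
\triangle G_{uu}=|{\rm curl}\,\mathbf{a}|^2+2\,\partial_u{\rm div}\,\mathbf{a}.
\]
The first implies that $\partial_vG_{uu}$ is harmonic. Since
$\triangle r^{-2}=4r^{-4}$, we get $\delta=0$. The second equation (\ref{duff})
becomes $f_{,\vartheta\vartheta}+4f={\rm const}$. After a shift of $\vartheta$,
$f=c_0+c_1\cos2\vartheta$, and $c_1\neq0$ because $\chi\neq0$.

The form $\sqrt f\,d\vartheta$ is closed, so ${\rm curl}\,\mathbf{a}$ is azimuthal
and axially symmetric. It is curl-free exactly when the spatial differential of
$\mathbf{h}$ is $I(u)r^{-1}dr\wedge dz$. A shift of $v$ by a function of $u,r,z$
gives $\mathbf{h}=I\ln r\,dz$. The last equation is then
$\triangle H=I^2r^{-2}-4c_0r^{-4}$, and we arrive at (\ref{wave}).

Conversely, (\ref{wave}) satisfies the two equations of this step. For
$dy=d\vartheta/\sqrt f$ it has $A=du/r^2$ and $\varphi=r\sqrt f$. Finally,
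$W=-2\sqrt f\,r^{-2}dr\wedge du$ is not cylindrical, so the congruence is not a
Killing one by proposition \ref{crit}. $\bullet$

\medskip
For $0<|c_1|<c_0$ the $\vartheta$-lines in (\ref{wave}) can be closed into
circles. If $\vartheta$ itself is taken as the fifth coordinate, then $\varphi=r$
and $g$ are cylindrical and do not contain $c_1$. They coincide with the fields
generated by the Killing vector $\partial_\vartheta$ at $c_1=0$. The next section
shows that rigid vectors also give fields which have no Killing counterpart.

\section{Generation of an exact solution with a charged vector field}

Let $\theta,\psi,y$ be Euler angles on $S^3$, and put
\[
\sigma_1=\cos y\,d\theta+\sin y\sin\theta\,d\psi,\qquad
\sigma_2=\sin y\,d\theta-\cos y\sin\theta\,d\psi,
\]
\[
\sigma_3=dy+\cos\theta\,d\psi .
\]
Then $d\sigma_1=\sigma_2\wedge\sigma_3$ and cyclically,
$\dot\sigma_1=-\sigma_2$, and $\sigma_1^2+\sigma_2^2=d\Omega^2$ is the metric of
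the unit 2-sphere. For constants $\alpha$ and $\beta\neq0$ put
\[
V=1+\frac{\alpha}{r^4}-\frac{\beta^2}{r^8},\qquad Q=\frac{\beta}{r^4},
\]
and consider, in the region $r>0$, $V>0$, the metric
\begin{equation}\label{bg}
G=-dt^2+\frac{4\,dr^2}{\sqrt V}+r^2\sqrt V\,d\Omega^2
+\frac{r^2}{\sqrt V}\,(\sigma_3+Q\sigma_1)^2 .
\end{equation}
As the proof below shows, its spatial part is the self-dual metric of Belinskii,
Gibbons, Page and Pope \cite{bgpp}, written in a frame tilted from the principal
axes. The geodesic flow of that metric is known to be integrable \cite{mpv}. We
choose the fifth direction normal to one of the invariant planes which contain the
separatrices of the associated Euler top.

\medskip
{\bf Theorem 4} {\it The metric (\ref{bg}) is a vacuum metric. The vector
$\partial_y$ has closed orbits, is rigid, has $W^2>0$, and is not proportional to
a Killing vector on any open set. It generates the cylindrical fields
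\begin{equation}\label{sol}
g=-\frac{\sqrt V}{r^2}\,dt^2+\frac{4\,dr^2}{r^2}+V\,d\Omega^2,\qquad
\varphi=\frac{r}{V^{1/4}} .
\end{equation}
The pair (\ref{sol}) cannot be generated, even locally, by a Killing vector of any
5-dimensional vacuum metric.}

{\bf Proof.} Put $\rho=r^4$,
\[
C=\begin{pmatrix}0&0&-\beta\\0&0&0\\-\beta&0&\alpha\end{pmatrix},\qquad
\Delta=\sqrt{\det(\rho+C)}=\sqrt{\rho^3V}.
\]
The matrix $\rho+C$ is positive definite. Completing the square shows that the
spatial part of (\ref{bg}) equals
\[
\frac{d\rho^2}{4\Delta}+\Delta\,(\rho+C)^{-1}_{ij}\sigma_i\sigma_j .
\]
A constant rotation $\sigma_i\to\sigma_i'$ preserves the structure equations and
brings $\rho+C$ to the form ${\rm diag}(w_1^2,w_2^2,w_3^2)$. In the orthonormal
coframe $e^0=d\rho/(2\sqrt\Delta)$, $e^i=\sqrt\Delta\,\sigma_i'/w_i$ we have
\[
e^0\wedge e^i+e^j\wedge e^k=d(w_i\sigma_i')
\]
for cyclic $(i,j,k)$, with no summation. The three self-dual basis forms are thus
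closed. Hence the spatial metric is hyperk\"ahler \cite[Lemma 6.8]{hit}, and $G$
is Ricci-flat.

The metric (\ref{bg}) has the form (\ref{split}) with $\eta=\sigma_3+Q\sigma_1$
and with cylindrical $h$ and $\varphi$. This gives (\ref{sol}), and $\partial_y$
is rigid by Theorem 1. From $d\eta=F-\dot A\wedge\eta$ we find
\[
F=(1+Q^2)\,\sigma_1\wedge\sigma_2+dQ\wedge\sigma_1,\qquad
\dot F=-dQ\wedge\sigma_2 .
\]
The field is purely magnetic and nonzero, so $W^2>0$. Since $\dot W=\varphi\dot F$
vanishes nowhere, proposition \ref{crit} shows that $\partial_y$ is nowhere
locally proportional to a Killing vector.

Averaging over $y$ gives
\[
\langle F_{\mu\alpha}F_\nu{}^\alpha\rangle\,dx^\mu dx^\nu
=\frac{dQ\otimes dQ}{r^2\sqrt V}
+\Bigl(\frac{(1+Q^2)^2}{r^2\sqrt V}+\frac12|dQ|_h^2\Bigr)d\Omega^2 .
\]
By (\ref{av}), the tensor $R_{\mu\nu}-\varphi^{-1}\nabla_\mu\nabla_\nu\varphi$,
which depends only on $g$ and $\varphi$, therefore has rank 3 everywhere. For a
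Killing reduction it equals
$\frac12\varphi^2\hat F_{\mu\alpha}\hat F_\nu{}^\alpha$ with a single 2-form
$\hat F$. Such a tensor has rank 4 if $\hat F$ is nondegenerate and rank at most 2
otherwise. $\bullet$

\medskip
The generating vector here is of the kind described in proposition \ref{fact}. If
$M_i$ are the momenta dual to $\sigma_i$, then
\[
2{\cal H}=-p_t^2+4\Delta p_\rho^2+\Delta^{-1}(\rho\,M_iM_i+K),\qquad
K=M_3(\alpha M_3-2\beta M_1).
\]
Since $M_iM_i$ commutes with each $M_j$, the function $K$ is a quadratic integral,
and $M_3=p_y$ is one of its two factors.

The solution (\ref{sol}) is static and spherically symmetric. Besides the scalar
field, its sources in proposition \ref{aver} are the monopole potential
$\cos\theta\,d\psi$ and the charged first harmonic $Q\sigma_1$. At $\beta=0$ the
latter disappears, and one recovers the Killing reduction of the Eguchi-Hanson
metric, or of flat space if also $\alpha=0$. Omitting $-dt^2$ from (\ref{bg})
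shows that the Herglotz-Noether property fails for Ricci-flat Riemannian
4-manifolds as well. These statements are local; completeness of the metrics is
not asserted.

\end{document}
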